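\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Optimal Myers conditions for quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact threshold at which a Ricci-type lower bound forces a complete quaternionic contact manifold of dimension greater than seven to be compact, within a family containing the Ricci, Barilari--Ivanov and Lichnerowicz conditions. The Lichnerowicz condition is sufficient, while positive Ricci curvature is not. In dimension seven we prove compactness under Ricci pinching. Nothing is assumed about the vertical distribution or the derivatives of the torsion.
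\end{abstract}

\maketitle

\section{Introduction}

Quaternionic contact (qc) structures were defined by Biquard \cite{Biquard} as the conformal infinities of quaternionic K\"ahler metrics. A qc manifold has dimension $4n+3$ and carries a canonical connection \cite{Biquard,Duchemin}. By work of Ivanov, Minchev and Vassilev \cite{IMV}, its horizontal Ricci tensor is
\begin{equation}\label{Rc}
\Rc=2(n+2)Sg+(2n+2)T^0+(4n+10)U,
\end{equation}
where $S$ is the normalized scalar curvature and $T^0,U$ are trace-free components of the torsion. So there is a two-parameter family of candidates for the hypothesis of a Myers theorem:
\begin{equation}\label{hyp}
\cR_{a,b}:=Sg+aT^0+bU\geq 2\kappa g\qquad\text{for a constant }\kappa>0.
\end{equation}
The unit sphere satisfies each of them with equality and $\kappa=1$.

Hladky \cite{Hladky} proved compactness from a lower bound on $\Rc+2T^0$. He assumes that the vertical distribution is integrable and that the lower bound exceeds a constant built from bounds on the torsion and its derivatives. Rizzi and Silveira \cite{RS} bounded the diameter of $3$-Sasakian manifolds. The closest result to ours is due to Barilari and Ivanov \cite{BI}. For $n\geq2$ they obtain the sharp bound $\pi/\sqrt\kappa$ on the sub-Riemannian diameter from a partial trace of the curvature, which corresponds to the single point $(a,b)=(1,\frac{2n-4}{n-1})$. Another member of the family is the Lichnerowicz condition of Ivanov, Petkov and Vassilev \cite{IPV}, which gives the sharp first eigenvalue estimate on manifolds already known to be compact.

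In this paper we decide which of the conditions \eqref{hyp} imply compactness, in a strip containing all of these tensors. Set
\[
b_0=\frac{2n-4}{n-1},\qquad b_1=\frac{2n+2}{n-1},\qquad a_*(b)=\frac{4(n+1)+(n-1)b}{6n}.
\]
Our main result, Theorem \ref{class}, says that \emph{for $n\geq2$ and $0\leq b\leq b_1$, condition \eqref{hyp} forces every complete qc manifold to be compact if and only if}
\[
b\geq b_0\qquad\text{\emph{and}}\qquad a\notin\big(-3a_*(b),\,a_*(b)\big).
\]
The Barilari--Ivanov condition is one endpoint of the critical segment $a=a_*(b)$, $b_0\le b\le b_1$, and the Lichnerowicz condition is an interior point. For $t\geq 0$, a positive lower bound on $\Rc+tT^0$ forces compactness exactly when $t\geq3+\frac1n$.

Section 2 collects the properties of the Biquard connection that we need. In section 3, we derive a family of divergence identities free of derivatives of the torsion. They combine pointwise forms of the computations in \cite{IPV} and \cite{BI} with a weight chosen to cancel every vertical derivative. In section 4, we deduce the Bonnet--Myers theorem and an explicit diameter bound. The test functions are a subelliptic, $p$-Laplace variant of the spacetime harmonic functions that Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} use for the Riemannian theorem. In section 5, we construct the examples showing optimality, among them a qc structure with $\Rc>0$ on $\Sph^{4n+2}\times\Sph^1$ for every $n\geq1$. In section 6, we treat dimension seven, which \cite{BI} excludes. There we prove compactness when $\Rc$ is positive and sufficiently pinched, but we do not find the exact threshold.

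\section{Basic properties of the Biquard connection}

We use the conventions of \cite{IV,IPV}. A qc manifold is a connected manifold $M^{4n+3}$ with a distribution $H$, locally the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$, and a metric $g$ on $H$ such that $d\eta_i(X,Y)=2g(J_iX,Y)$ on $H$, where $J_i^2=J_1J_2J_3=-1$. For $n=1$ we include Duchemin's condition \cite{Duchemin}, so that the Biquard connection $\nabla$ exists. The Reeb fields $\xi_i$ span a complement $V$, and $g$ is extended by making them orthonormal and orthogonal to $H$. Then $H$, $V$, $g$ and $\sum\eta_i\otimes J_i$ are parallel. Distances and completeness are sub-Riemannian unless stated otherwise. Completeness of the extended metric implies sub-Riemannian completeness.

Horizontal bilinear forms are identified with endomorphisms, and we write $X\cdot Y=g(X,Y)$, $J_0=1$ and $\widehat P=-\sum_{i=1}^3J_iPJ_i$. We sum over a repeated element $E_l$ of an orthonormal frame of $H$. The tensors $T^0,U$ are symmetric and trace-free, $\widehat{T^0}=-T^0$, and $U$ commutes with each $J_i$. If $n=1$ then $U=0$. For horizontal $X,Y$, the vector $T(\xi_i,X)$ is horizontal, and
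\begin{equation}\label{tors}
\begin{split}
T(X,Y)&=2\sum_i g(J_iX,Y)\xi_i,\\
T(\xi_i,X,Y)&=-\tfrac14\big[T^0(J_iX,Y)+T^0(X,J_iY)\big]+U(J_iX,Y).
\end{split}
\end{equation}
In particular the Riemannian divergence of a horizontal field $X$ is $\dv X=g(\nabla_{E_l}X,E_l)$. Define $4n\rho_i(X,Y)=R(X,Y,E_l,J_iE_l)$ and $4n\zeta_i(X,Y)=R(E_l,X,Y,J_iE_l)$. Then, by \cite{IMV} or \cite[Theorem 2.4]{IV},
\begin{equation}\label{traces}
\begin{split}
\rho_i(X,J_iY)&=-\tfrac12\big[T^0(X,Y)+T^0(J_iX,J_iY)\big]-(2U+Sg)(X,Y),\\
4n\zeta_i(X,J_iY)&=T^0(J_iX,J_iY)+\big((2n+1)T^0+(4n+2)U+2nSg\big)(X,Y).
\end{split}
\end{equation}
Throughout, $\ell=4n-4$. Two particular tensors will appear:
\begin{align*}
\cK&=\tfrac{\ell}{2}(Sg+T^0)+(4n-8)U,\\
\cL&=\ell(2n+1)Sg+\ell(2n+3)T^0+8(2n-1)(n+2)U.
\end{align*}

\begin{lemma}\label{K}
For a unit vector $X\in H$, $\ \Rc(X,X)-\sum_iR(X,J_iX,J_iX,X)=\cK(X,X)$.
\end{lemma}

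\begin{proof}
Put $X_i=J_iX$ and write $T^0,U$ for $T^0(X,X),U(X,X)$. All sums are over cyclic permutations $(i,j,k)$ of $(1,2,3)$. Let
\[
k_0=\sum R(X,X_i,X_i,X),\quad k_1=\sum R(X,X_i,X_j,X_k),\quad k_2=\sum R(X_j,X_k,X,X_i).
\]
The curvature takes values in $\mathfrak{sp}_n\oplus\mathfrak{sp}_1$, with second component $\sum\rho_iJ_i$. Hence $R(\cdot,\cdot,X,X_i)+R(\cdot,\cdot,X_j,X_k)=2\rho_i$, and \eqref{traces} gives $k_1-k_0=-2T^0-12U-6S$. On $H$, the first Bianchi identity equates the cyclic sums of $R(X,Y)Z$ and $T(T(X,Y),Z)$. Apply it to $(X_1,X_2,X_3)$ and pair with $X$, then to $(X,X_i,X_j)$ and pair with $X_k$. By \eqref{tors},
\begin{align*}
-k_2&=2\sum T(\xi_i,X_i,X)=2T^0-6U,\\
2k_1+k_2&=2\sum\big[T(\xi_i,X_j,X_k)+T(\xi_k,X,X_k)-T(\xi_j,X_i,X_k)\big]=2T^0+18U.
\end{align*}
So $k_1=2T^0+6U$ and $k_0=4T^0+18U+6S$. Now subtract from \eqref{Rc}.
\end{proof}

The left side in Lemma \ref{K} is the quantity bounded in \cite[Theorem 1]{BI}. The arXiv version of that paper rewrites it with $2nT^0$ in place of $(2n-2)T^0$. The case $n=1$, where it must vanish, confirms the coefficient above, and our Myers theorem covers both versions.

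For a smooth function $f$, let $\nabla f$ be the horizontal gradient and put
\[
s=|\nabla f|,\qquad \nu=\nabla f/s,\qquad v_i=\xi_if,\qquad v=\sum v_i\xi_i,\qquad J_v=\sum v_iJ_i.
\]
Let $\Sigma=\Sigma_f$ be the symmetric part of the horizontal Hessian, and $\Delta f=\tr\Sigma$. For horizontal $X,Y,Z$, the Ricci identities read
\begin{equation}\label{ricci}
\begin{split}
\nabla_X\nabla f&=\Sigma X-J_vX,\\
\nabla^2f(X,\xi_i)-\nabla^2f(\xi_i,X)&=T(\xi_i,X,\nabla f),\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)&=-R(X,Y,Z,\nabla f)-\nabla^2f(T(X,Y),Z).
\end{split}
\end{equation}
With $G(X)=\sum_i\nabla^2f(J_iX,\xi_i)$, the first of them gives
\begin{equation}\label{divJ}
\dv(J_v\nabla f)=G(\nabla f)+4n|v|^2.
\end{equation}
The last formula in the next lemma is a pointwise form of the identity behind the eigenvalue estimate of \cite{IPV}.

\begin{lemma}\label{divS}
We have $\dv\Sigma=d\Delta f+3G+(\Rc-2T^0+6U)(\nabla f,\cdot)$ on $H$, and
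\[
\dv\big[(4n-1)(\Sigma-\Delta f\,g)+3\widehat\Sigma\big]=\cL(\nabla f,\cdot).
\]
\end{lemma}

\begin{proof}
By \eqref{tors} and \eqref{ricci}, $G'(X):=\sum_i\nabla^2f(\xi_i,J_iX)=G(X)-(T^0-3U)(X,\nabla f)$. The first claim follows from
\[
\dv\Sigma(X)=\nabla^3f(E_l,X,E_l)+G(X)=X\Delta f+\Rc(X,\nabla f)+2G'(X)+G(X).
\]
Since $\sum_jJ_jJ_iJ_j=J_i$ and $\nabla^2f(E_l,J_jE_l)=-4nv_j$, we have in the same way
\begin{align*}
\dv\widehat\Sigma(X)&=\sum_j\nabla^3f(E_l,J_jX,J_jE_l)-G(X)\\
&=-4nG(X)+4n\sum_j\zeta_j(J_jX,\nabla f)+2G'(X)-G(X)\\
&=(1-4n)G(X)+\big((2n-4)T^0-12nU-6nSg\big)(X,\nabla f).
\end{align*}
In the stated combination $G$ cancels, and \eqref{Rc} identifies what remains.
\end{proof}

\section{Weighted divergence identities}

In this section $n\geq2$, and we work where $\nabla f\neq0$. Put $\nu_\alpha=J_\alpha\nu$ for $0\le\alpha\le3$. Let $W\subset H$ be the orthogonal complement of these four vectors, which has rank $\ell$, and let $\Pi$ be the projection onto $W$. We name the components of $s^{-1}\Sigma$ as follows:
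\begin{gather*}
s^{-1}\Sigma\nu=m\nu+x+y,\qquad x\in\operatorname{span}(\nu_1,\nu_2,\nu_3),\quad y\in W,\\
B_{ij}=s^{-1}\Sigma(\nu_i,\nu_j),\qquad N_i=s^{-1}\Pi\Sigma\nu_i,\qquad A=s^{-1}\Pi\Sigma|_W .
\end{gather*}
We also set $p=\tr B$, $q=\tr A$, $z=-\sum J_iN_i$ and $u=s^{-1}J_v\nu$. From \eqref{ricci},
\begin{equation}\label{first}
\nabla\log s=m\nu+x+u+y,\qquad \nabla_\nu\nu=x-u+y,\qquad \dv\nu=p+q.
\end{equation}
Since $s^{-1}\widehat\Sigma\nu=p\nu-x+z$, we can write two frame-independent vector fields as
\begin{align*}
Y_1&=s^{-1}\big[(4n-1)(\Sigma-\Delta f)+3\widehat\Sigma\big]\nu=-\big(\ell p+(\ell+3)q\big)\nu+\ell x+(\ell+3)y+3z,\\
Y_2&=\Pi\nabla_\nu\nu-\tr(\Pi\nabla\nu)\,\nu=y-q\nu.
\end{align*}

\begin{lemma}\label{Y}
The divergences of these fields are
\begin{align*}
\dv Y_1&=\cL(\nu,\nu)+\ell\big(|B|^2+2|N|^2+|A|^2\big)+\tfrac34|A+\widehat A|^2+3p^2-(\ell+3)(p+q)^2\\
&\qquad+6|z|^2+6\,y\cdot z-2\ell\,x\cdot u,\\
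\dv Y_2&=\cK(\nu,\nu)+|N|^2+|A|^2-q(p+q)+3\,y\cdot z-\ell\,x\cdot u.
\end{align*}
\end{lemma}

\begin{proof}
The map $P\mapsto\frac14(P+\widehat P)$ is the orthogonal projection onto the endomorphisms commuting with every $J_i$. So Lemma \ref{divS} gives
\[
\dv(s^2Y_1)=s^2\cL(\nu,\nu)+\ell|\Sigma|^2+\tfrac34|\Sigma+\widehat\Sigma|^2-(\ell+3)(\Delta f)^2 .
\]
Here $s^{-1}\Delta f=m+p+q$ and
\begin{align*}
s^{-2}|\Sigma|^2&=m^2+2|x|^2+2|y|^2+|B|^2+2|N|^2+|A|^2,\\
s^{-2}|\Sigma+\widehat\Sigma|^2&=4(m+p)^2+8|y+z|^2+|A+\widehat A|^2.
\end{align*}
Divide by $s^2$ and subtract $2Y_1\cdot\nabla\log s$. The terms containing $m$, $|x|^2$ or $|y|^2$ cancel, and the first formula remains.

For the second, let $e$ run over an orthonormal basis of $W$. Since $T(e,\nu)=0$, commuting two derivatives of $\nu$ gives
\[
\dv Y_2=\sum_eR(e,\nu,\nu,e)+\sum_e\nabla_{\nabla_e\nu}\nu\cdot e+\dv\Pi\cdot\nabla_\nu\nu-\tr\big((\nabla_\nu\Pi)\nabla\nu\big)-q(p+q).
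\]
The first sum is $\cK(\nu,\nu)$ by Lemma \ref{K}. We have $\Pi\nabla_{\nu_i}\nu=N_i$ and $\nabla_e\nu=Ae-s^{-1}J_ve+\sum(N_i\cdot e)\nu_i$, so the second sum is $|A|^2-\ell|u|^2+|N|^2$. Finally,
\[
\nabla_X\Pi=-\sum_{\alpha=0}^3\big(J_\alpha\Pi\nabla_X\nu\otimes\nu_\alpha+\nu_\alpha\otimes J_\alpha\Pi\nabla_X\nu\big).
\]
Hence $\dv\Pi=-(q\nu+\ell u+y-z)$ and $\tr((\nabla_\nu\Pi)\nabla\nu)=-|y|^2-2\,y\cdot z$. Now use \eqref{first} and add.
\end{proof}

When $f$ is a distance function, the second formula is the Riccati equation underlying \cite{BI}. For general $f$, both formulas contain the term $x\cdot u$, which cannot be absorbed because there is no $|u|^2$ term. A weight $s^\gamma$ produces a third such term, and the three can be made to cancel. For $\gamma>0$ set
\begin{equation}\label{param}
D=4n+\gamma,\qquad a=1+\frac4D,\qquad b=b_0+\frac{24n}{(n-1)D},\qquad \mu=\frac{4D+24}{4D-3}=\frac{24a-8}{19-3a}.
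\end{equation}
Then $a=a_*(b)$, and $b$ runs over $(b_0,b_1)$ as $\gamma$ runs over $(0,\infty)$. Define
\[
\Phi=\ell p+(D-3)q,\qquad Z_\gamma=Y_1+(\gamma-2)Y_2=-\Phi\nu+\ell x+(D-3)y+3z.
\]

\begin{theorem}\label{identity}
For every $\gamma>0$,
\begin{equation}\label{main}
s^{-\gamma}\dv(s^\gamma Z_\gamma)=\tfrac12\ell D\,\cR_{a,b}(\nu,\nu)+Q-\Phi\,(\gamma m+p+q),
\end{equation}
where $Q$ is a positive definite quadratic form in $(A,B,N,x,y)$, depending continuously on $\gamma$, and $Q\geq\Phi^2/(\ell D\mu)$. If $1\leq\gamma\leq2$, then $Q+(\gamma-1)(p+q)\Phi$ is also positive definite.
\end{theorem}

\begin{proof}
By \eqref{first},
\[
Z_\gamma\cdot\nabla\log s=-m\Phi+\ell|x|^2+\ell\,x\cdot u+(D-3)|y|^2+3\,y\cdot z.
\]
We add $\gamma$ times this to $\dv Z_\gamma$. The coefficient of $x\cdot u$ is $-2\ell-(\gamma-2)\ell+\gamma\ell=0$, and $\cL+(\gamma-2)\cK=\frac12\ell D\,\cR_{a,b}$. This gives \eqref{main} with $Q=Q_1+Q_2$, where
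\begin{align*}
Q_1&=\ell|B|^2+(D-6)|A|^2+\tfrac34|A+\widehat A|^2-3pq,\\
Q_2&=\gamma\ell|x|^2+\gamma(D-3)|y|^2+6\gamma\,y\cdot z+6|z|^2+(\ell+D-6)|N|^2.
\end{align*}
Since $|N|^2\geq|z|^2/3$ and $\ell\geq4$, the last two terms are at least $\frac13(D+16)|z|^2$. As $(D-3)(D+16)\geq(\gamma+5)(\gamma+24)>27\gamma$, the form $Q_2$ is positive definite in $(N,x,y)$.

The form $Q_1$ is the sum of a positive definite form in the trace-free parts of $A,B$ and
\[
Q_0=\frac\ell3p^2-3pq+\frac{D+6}{\ell}q^2 .
\]
The determinant of $Q_0$ is $(4D-3)/12>0$, and
\[
\max\frac{\Phi^2}{Q_0}=\frac{12}{4D-3}\Big[\ell(D+6)+3\ell(D-3)+\frac\ell3(D-3)^2\Big]=\ell D\mu.
\]
Lastly, for $1\le\gamma\le2$ we have $(p+q)\Phi=\ell(p+q)^2+(\gamma+1)q(p+q)\geq-9q^2/(4\ell)$, and $Q_0-9q^2/(4\ell)$ has determinant $(D-3)/3>0$.
\end{proof}

\section{A qc-Bonnet--Myers theorem}

The factor $\gamma m+p+q$ in \eqref{main} equals $s^{-\gamma}\dv(s^\gamma\nu)$, so we would like to solve $\dv(s^\gamma\nu)=hs^\gamma$ for a well-chosen function $h$. This equation is degenerate. We use instead smooth solutions of uniformly elliptic approximations. The vertical energy estimate in the next lemma is of a type familiar from the Heisenberg group \cite{Capogna}.

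\begin{lemma}\label{PDE}
Let $\Omega\ne M$ be a relatively compact open set with smooth boundary, and let $h,f_0\in C^\infty(\overline\Omega)$ with $0\leq f_0\leq1$. Let $\psi,w$ be functions on $[0,\infty)$ vanishing at $0$, such that $\psi(s)/s$ and $w(s)$ are smooth functions of $s^2$, $w'$ is bounded, and $\psi'$ lies between two positive constants. For $0<\e\leq1$ the problem
\begin{equation}\label{pde}
\dv\big(\psi(s)\nu+\e v\big)=h\,w(s)\ \text{ in }\Omega,\qquad f=f_0\ \text{ on }\partial\Omega
\end{equation}
has a solution $f\in C^\infty(\overline\Omega)$ with $0\leq f\leq1$. Moreover $\e\dv v\to0$ in $L^2_{\rm loc}(\Omega)$ as $\e\to0$.
\end{lemma}

\begin{proof}
For fixed $\e$ the equation reads $\partial_iF^i(x,df)=F^0(x,df)$ in coordinates. The coefficients are smooth, $\partial F^i/\partial(\partial_jf)$ is bounded and uniformly positive definite, and $F^i$, $\partial_xF^i$, $F^0$ are $O(|df|)$. The maximum principle gives $0\le f\le1$, also when $h$ and $f_0$ are multiplied by a number in $[0,1]$. For such equations a bound on $\sup|f|$ yields a bound in $C^{1,\alpha}(\overline\Omega)$, and the Leray--Schauder theorem and Schauder theory then give a smooth solution; see \cite[Chapter 4]{LU} or \cite[Chapters 13 and 15]{GT}.

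Below, constants are independent of $\e$. Multiplying \eqref{pde} by $f-f_0$ gives $\int_\Omega s^2\leq C$. Let $\phi$ be a cutoff function supported in the domain of a local frame in $\Omega$, and put $P^2=\sum_i|\nabla v_i|^2+\e\sum_{i,j}(\xi_jv_i)^2$. Write $\mathbf F=\psi\nu+\e v=F_lE_l+\e v$. Differentiating \eqref{pde} along $\xi_i$ gives
\[
\dv\big([\xi_i,\mathbf F]+(\dv\xi_i)\mathbf F\big)=\xi_i(hw)+hw\dv\xi_i=O(P+|df|).
\]
Commuting two frame fields applied to $f$ costs $O(|df|)$. So the field inside the divergence has horizontal part $\mathbf A\nabla v_i+O(|df|)$, where $\mathbf A$ is symmetric with eigenvalues $\psi'$ and $\psi/s$. Its $\xi_j$-component is
\[
\e\,\xi_jv_i+O(\e|df|)+\eta_j([\xi_i,E_l])F_l.
\]
Test with $\phi^4v_i$ and sum over $i$. In the term containing $\eta_j([\xi_i,E_l])$, integrate by parts once more along $\xi_j$ and use $\xi_jF_l=O(P+|df|)$. We obtain $\int\phi^4P^2\leq C\int\phi^3(P|df|+|df|^2)$, and hence
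\[
\int\phi^4P^2\leq C+C\int\phi^2|v|^2.
\]
On the other hand, integrating \eqref{divJ} against $\phi^2$ gives $\int\phi^2|v|^2\leq C\int(\phi^2P+\phi|v|)s$. Therefore $\int\phi^2|v|^2\le C+C\|\phi^2P\|_{L^2}$, and both integrals are bounded. It follows that $\int\phi^4(\e\dv v)^2\leq C\e$.
\end{proof}

\begin{lemma}\label{chow}
Let $f_k\colon M\to[0,1]$ be locally Lipschitz functions, all equal to $0$ on one nonempty open set and to $1$ on another. Then $\int_M|\nabla f_k|$ does not tend to zero.
\end{lemma}

\begin{proof}
Otherwise a weak-$*$ limit point in $L^\infty$ is annihilated, as a distribution, by all horizontal fields and so by their brackets. It is then constant, which is impossible.
\end{proof}

\begin{theorem}\label{myers}
Let $M$ be a complete qc manifold with $n\geq2$. Let $b_0\leq b\leq b_1$ and $a_*=a_*(b)$, and suppose that $a\geq a_*$ or $a\leq-3a_*$. If $\cR_{a,b}\geq2\kappa g$ with $\kappa>0$, then $M$ is compact, its fundamental group is finite, and
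\[
\diam M\leq\frac{\pi}{\sqrt\kappa}\sqrt{\frac{24a_*-8}{19-3a_*}}.
\]
\end{theorem}

\begin{proof}
It is enough to prove the diameter bound, since it also applies to the universal cover. The average of $\cR_{a,b}(J_iX,J_iX)$ over $i$ is $\cR_{-a/3,b}(X,X)$, and $a_*$ lies between $a$ and $-a/3$. So we may assume $a=a_*$. Put $\mu=(24a-8)/(19-3a)$, and suppose that $\diam M>\pi/\omega$ for some $\omega>0$ with $\mu\omega^2<\kappa$.

\emph{Step 1: the domain.} The distance from a point is continuous and proper, and its distributional horizontal gradient has norm at most $1$ \cite{GN}. Mollify it using a partition of unity, then rescale slightly and subtract a constant. For a suitable base point this gives a smooth proper function $r$ with $|\nabla r|\leq1$ that takes values below $-\pi/2\omega$ and above $\pi/2\omega$.

The curvature bound will be used only on the compact set $\{|r|\leq\pi/2\omega\}$. Moving $(a,b)$ slightly along the critical segment and decreasing $\kappa$ slightly, we may therefore assume $b_0<b<b_1$. Let $\gamma_0>0$ and $D_0$ correspond to $b$ under \eqref{param}.

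Fix $\delta>0$ with $(1+\delta)^3\mu\omega^2<\kappa$. For a small $\tau>0$, chosen below, define on $\{|r|<\pi/2\omega\}$
\[
h=-2\omega\tan\omega r,\qquad \chi=\max\{0,\,1+\tau\log\cos\omega r\}.
\]
These satisfy
\begin{equation}\label{hchi}
|\nabla h|\leq2\omega^2+\tfrac12h^2,\qquad |\nabla\chi|\leq\tfrac12\tau|h|,\qquad 1-\chi^2\leq\frac{\tau h^2}{4\omega^2}.
\end{equation}
Choose regular values $r_\pm\in(-\pi/2\omega,\pi/2\omega)$ such that $\Omega=\{r_-<r<r_+\}$ contains the support of $\chi$. Fix a smooth $f_0$ with values in $[0,1]$, equal to $0$ on $\{r=r_-\}$ and to $1$ on $\{r=r_+\}$.

\emph{Step 2: the test functions.} Let $I$ be the smallest interval containing $1$, $2$ and $\gamma_0$, and let $\delta_1>0$ be small, depending only on $n$ and $\gamma_0$. For each large $K$ choose $s_1\in(0,1/K)$ and a smooth function $\gamma\colon(0,\infty)\to I$ with $|s\gamma'(s)|\leq\delta_1$ such that
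\begin{itemize}
\item $\gamma=\gamma_0$ on $[1/K,K]$;
\item $\gamma=1$ near $s_1$ and near $\infty$;
\item $1\leq\gamma\leq2$ on $(0,s_1]$, and $\gamma=2$ near $0$.
\end{itemize}
Put $w(s)=\exp\int_1^s\gamma(t)\,dt/t$. Let $\psi=w$ for $s\geq s_1$ and $\psi=w(s_1)s/s_1$ for $s\leq s_1$. Then $w\leq\psi$, the ratio $w/\psi^2$ is bounded, $w=\psi=s^{\gamma_0}$ on $[1/K,K]$, and Lemma \ref{PDE} applies. Let $f$ solve \eqref{pde}, with $\e\leq1/K$ so small that
\begin{equation}\label{visc}
\sup(w/\psi^2)\int\chi^2(\e\dv v)^2\leq1/K.
\end{equation}
From now on constants are independent of $K$, and $o(1)$ refers to $K\to\infty$.

Multiplying \eqref{pde} by $f-f_0$ gives $\int(\psi s+\e|v|^2)\leq C\int(\psi+\e|v|)$ with $C\ge1$. For $K\geq2C$ we have $C\psi\leq\frac12\psi s+C(2C)^{\gamma_0}$. Hence, with $\cE=\{s\notin[1/K,K]\}\subset\Omega$,
\begin{equation}\label{energy}
\int_\Omega(\psi s+\e|v|^2)\leq C,\qquad \int_{\cE}\psi\leq CK^{-\gamma_0}+CK^{-1}=o(1).
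\end{equation}

\emph{Step 3: the flux inequality.} Multiply \eqref{pde} by $h$ and integrate by parts. The field $\mathbf F=\psi\nu+\e v$ satisfies $df(\mathbf F)\geq0$ and vanishes where $df$ does. Since $0\leq f\leq1$, its outward component is nonpositive on $\{r=r_-\}$, where $h>0$, and nonnegative on $\{r=r_+\}$, where $h<0$. The boundary term is therefore nonpositive, and
\[
\int_\Omega wh^2\leq\int_\Omega\psi|\nabla h|+C\e\int_\Omega|v|.
\]
By \eqref{hchi} and \eqref{energy},
\begin{equation}\label{flux}
\int_\Omega wh^2\leq4\omega^2\int_\Omega w+o(1).
\end{equation}

\emph{Step 4: the curvature inequality.} Let $Z=Z_{\gamma(s)}$. Near $\{s=0\}$ the field $wZ$ is a constant multiple of $s^2Y_1$, so it is smooth on $\Omega$. It vanishes on $\{s=0\}$, so its divergence vanishes almost everywhere on that set, which we may ignore. Elsewhere, $w^{-1}\dv(wZ)$ is the right side of \eqref{main} at $\gamma=\gamma(s)$ plus
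\begin{equation}\label{extra}
s\gamma'(s)\,Y_2\cdot\nabla\log s=s\gamma'(s)\big(|y|^2-mq\big).
\end{equation}
Put $\Lambda=\psi^{-1}\dv(\psi\nu)$. For $s\geq s_1$ we have $\Lambda=\gamma m+p+q$. For $s\leq s_1$ we have $\Lambda=m+p+q$, so that
\[
-\Phi(\gamma m+p+q)=(\gamma-1)(p+q)\Phi-\gamma\Phi\Lambda .
\]
In both cases $|m|\leq C(|\Lambda|+|p+q|)$. For small $\delta_1$, the positive definite forms of Theorem \ref{identity} therefore absorb \eqref{extra}, and
\[
\dv(wZ)\geq w\big(c|Z|^2-C\Lambda^2-C\big).
\]
Outside $\cE$ the term \eqref{extra} vanishes. There we apply $Q\geq\Phi^2/(\ell D_0\mu)$ to the part $Q/(1+\delta)$ of $Q$, and obtain
\[
\dv(wZ)\geq w\Big(c|Z|^2+\ell D_0\big(\kappa-\tfrac14(1+\delta)\mu\Lambda^2\big)\Big).
\]
In both inequalities $c>0$ depends only on $n,\gamma_0,\delta$. From $\int\dv(\chi^2wZ)=0$ we deduce
\[
\int_\Omega w\Big(\kappa\chi^2-\tfrac14(1+\delta)\mu\chi^2\Lambda^2-C_1|\nabla\chi|^2\Big)\leq C\int_{\cE}w\chi^2(1+\Lambda^2),
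\]
with $C_1=C_1(n,\gamma_0,\delta)$. By \eqref{pde}, $|\Lambda|\leq|h|+|\e\dv v|/\psi$. So \eqref{visc} and \eqref{energy} show that the right side is $o(1)$ and that $\int w\chi^2\Lambda^2\leq(1+\delta)\int wh^2+o(1)$. With \eqref{hchi},
\[
\kappa\int_\Omega w\leq\frac14\Big((1+\delta)^2\mu+C_1\tau^2+\frac{\kappa\tau}{\omega^2}\Big)\int_\Omega wh^2+o(1).
\]
We take $\tau$ so that the bracket is at most $(1+\delta)^3\mu$. Then \eqref{flux} and the choice of $\delta$ force $\int_\Omega w=o(1)$.

For $1<L\leq K$ we have $s\leq L^{-1}+L^{1+\gamma_0}w+L^{-\gamma_0}\psi s$ pointwise. Letting $K\to\infty$ and then $L\to\infty$, and using \eqref{energy}, we find $\int_\Omega s\to0$. After extending $f$ by $0$ and $1$ on the two sides of $\Omega$, this contradicts Lemma \ref{chow}.
\end{proof}

At $b=b_0$ we have $a_*=1$, and we recover the sharp bound of \cite{BI}. On the whole segment the square root in Theorem \ref{myers} is at most $\sqrt{(16n+24)/(16n-3)}$. Since the unit sphere has diameter $\pi$, the bound is asymptotically sharp as $n\to\infty$. The value $\gamma=2$ gives the Lichnerowicz condition.\footnote{The arXiv version of \cite{IPV} prints $3$ in place of $6$ in the coefficient of $U$. The tensor obtained in its proof is a multiple of $\cL$, which is the one displayed here.}

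\begin{corollary}\label{lich}
Let $M$ be a complete qc manifold with $n\geq2$ and
\[
\Rc+\frac{2(4n+5)}{2n+1}T^0+\frac{6(2n^2+5n-1)}{(n-1)(2n+1)}U\geq4(n+2)\kappa\, g,\qquad\kappa>0.
\]
Then $M$ is compact, its fundamental group is finite, and $\diam M\leq\pi\sqrt{\frac{16n+32}{(16n+5)\kappa}}$.
\end{corollary}

\section{Noncompact manifolds with positive curvature}

The examples showing optimality are conformal to the flat model. For $0\ne X\in H$, let $P_X$ be the projection onto the span of the $J_\alpha X$. For a symmetric endomorphism $\Sigma$ put
\[
\cB(\Sigma)=\frac{\tr\Sigma}{2n}+\frac a4\big(3\Sigma-\widehat\Sigma\big)+\frac b8\Big(\Sigma+\widehat\Sigma-\frac{\tr\Sigma}{n}\Big).
\]
Then $\cB(1)=2$ and, for a unit vector $e$,
\begin{equation}\label{Bee}
\cB(e\otimes e)=\frac1{2n}+a\Big(e\otimes e-\frac14P_e\Big)+\frac b8\Big(P_e-\frac1n\Big).
\end{equation}
Let $\overline\eta=\varphi^{-1}\eta$, so that $\overline g=\varphi^{-1}g$ on $H$. The transformation laws for $S,T^0,U$ in \cite[Section 5]{IMV}, also stated in \cite[Section 2]{IMV2}, combine to give
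\begin{equation}\label{conf}
\overline\cR_{a,b}=\varphi\,\cR_{a,b}+\cB(\Sigma_\varphi)-\frac{|\nabla\varphi|^2}{\varphi}\Big[\frac{n+2}{2n}+\frac b4\Big(P_{\nabla\varphi}-\frac1n\Big)\Big].
\end{equation}
Here each curvature tensor is viewed as an endomorphism using its own metric.

The quaternionic Heisenberg group is $\HH^n\times\RR^3$, with coordinates $(x,t_1,t_2,t_3)$ and $\eta_i=J_ix\cdot dx-dt_i$. Horizontal lifts of constant vectors are parallel, and $S,T^0,U$ vanish. Put $t_0=|x|^2/2$ and $t=(t_0,\dots,t_3)$. Then $\nabla t_\alpha=J_\alpha x$, so a function $\varphi(t)$ has
\begin{equation}\label{heis}
\nabla\varphi=\sum\varphi_\alpha J_\alpha x,\qquad \Sigma_\varphi=\varphi_0+\sum\varphi_{\alpha\beta}\,J_\alpha x\otimes J_\beta x,
\end{equation}
where subscripts on $\varphi$ denote partial derivatives in $t$. The dilations $(x,t_i)\mapsto(\lambda x,\lambda^2t_i)$ preserve $\overline\eta$ whenever $\varphi$ is homogeneous of degree one in $t$.

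\begin{lemma}\label{ex1}
If $n\geq3$ and $0\leq b<b_0$, there is a complete noncompact qc manifold on which $\cR_{a,b}$ is uniformly positive for every $a$.
\end{lemma}

\begin{proof}
Take $\varphi=t_0$ on $\{x\neq0\}$. The dilations, the vertical translations and $\mathrm{Sp}(n)$ generate a transitive group preserving $\overline\eta$, so the structure is complete. By \eqref{conf} and \eqref{heis},
\[
\overline\cR_{a,b}=\frac{n-2}{n}-\frac b2\Big(P_x-\frac1n\Big).
\]
The eigenvalues are $(n-1)(b_0-b)/2n$ and $(2n-4+b)/2n$, and both are positive.
\end{proof}

The next manifold is known to carry qc structures of positive scalar curvature \cite{SW}. We need positivity of the whole tensor.

\begin{lemma}\label{ex2}
Let $n\geq1$, $0\leq b<4n+4$ and $-3a_*(b)<a<a_*(b)$. Then $\Sph^{4n+2}\times\Sph^1$ has a qc structure with $\cR_{a,b}>0$. Its universal cover is complete and noncompact, and $\cR_{a,b}$ is uniformly positive there.
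\end{lemma}

\begin{proof}
On the complement of the origin take $\varphi=|t|+\tau t_0$ with $\tau>0$. The structure descends to the quotient by one dilation, which is $\Sph^{4n+2}\times\Sph^1$. Put $c=t_0/|t|\in[0,1]$. Where $x=0$, equations \eqref{conf} and \eqref{heis} give $\overline\cR_{a,b}=2\tau$. Elsewhere, let $e$ be the unit vector along $\sum t_\alpha J_\alpha x$. Then
\[
\Sigma_\varphi=c+\tau+2c\,(P_x-e\otimes e),\qquad \frac{|\nabla\varphi|^2}{\varphi}=2c\,\frac{1+2\tau c+\tau^2}{1+\tau c},\qquad P_{\nabla\varphi}=P_e=P_x .
\]
Therefore, with an error that is uniform on the manifold,
\[
\overline\cR_{a,b}=2\tau+c\Big[\frac{n+1}{n}-2a\Big(e\otimes e-\frac14P_x\Big)+\frac b4\Big(P_x-\frac1n\Big)+O(\tau)\Big].
\]
At $\tau=0$ the bracket has eigenvalue $\frac32(a_*(b)-a)$ on $e$, $\frac12(3a_*(b)+a)$ on the $J_ie$, and $(4n+4-b)/4n$ on the remaining directions. These are positive, so $\overline\cR_{a,b}\geq2\tau$ for small $\tau$.
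\end{proof}

Since $b_1<4n+4$, Theorem \ref{myers} and the last two lemmas prove the classification.

\begin{theorem}\label{class}
Let $n\geq2$, $a\in\RR$ and $0\leq b\leq b_1$. The following are equivalent.
\begin{enumerate}
\item Every complete qc manifold of dimension $4n+3$ on which $\cR_{a,b}$ is uniformly positive is compact.
\item $b\geq b_0$, and either $a\geq a_*(b)$ or $a\leq-3a_*(b)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Rct}
For $n\geq2$ and a real number $t\geq0$, uniform positivity of $\Rc+tT^0$ forces complete qc manifolds to be compact if and only if $t\geq3+\frac1n$. For $n\geq1$ and $0\leq t<3+\frac1n$, this tensor is positive for some qc structure on $\Sph^{4n+2}\times\Sph^1$.
\end{corollary}

\begin{proof}
The tensor is $2(n+2)\cR_{a,b}$ with $a=\frac{2n+2+t}{2n+4}$ and $b=\frac{2n+5}{n+2}$. We have $(2n+4)a_*(b)=2n+5+\frac1n$, and $b_0<b<b_1$ when $n\ge2$.
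\end{proof}

Taking $t=0$, the literal analogue of Myers' theorem fails in every dimension. Taking $t=2$, the auxiliary hypotheses in \cite{Hladky} cannot all be dropped. For $n\ge2$ they can be dropped once $2$ is replaced by $3+\frac1n$.

One might hope to replace the diameter bound of Theorem \ref{myers} by $\pi/\sqrt\kappa$. This is false for $\Rc+(3+\frac1n)T^0$, and for the Lichnerowicz condition when $n\geq3$.

\begin{theorem}\label{notpi}
Let $n\geq2$, $b_0<b<4$ and $a=a_*(b)$. Then $\Sph^{4n+3}$ has a qc structure with $\cR_{a,b}\geq2g$ and diameter greater than $\pi$.
\end{theorem}

\begin{proof}
The eigenvalues of \eqref{Bee} are $(3a-1)/2$, $(a-1)/2$ and $(4-b)/8n$. So there is $c>0$ with $\cB(\Sigma)\geq c\tr\Sigma$ for all $\Sigma\geq0$.

Now let $t=(t_0,\dots,t_3)$ be the last quaternionic coordinate on the unit sphere in $\HH^{n+1}$. Then $\Sigma_{t_\alpha}=-t_\alpha$, and the $\nabla t_\alpha$ are orthogonal with squared length $1-|t|^2$. For $0<\sigma<1$ put
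\[
\rho=(\sigma^2+t_1^2+t_2^2+t_3^2)^{1/2},\qquad F=\rho-\sigma(1+|t|^2),\qquad\varphi=1+\tau F.
\]
The function $\rho$ is convex in $t$ and its Hessian has trace at least $2/\rho\geq1$. Also $F-\sum t_\alpha F_\alpha=\sigma^2/\rho-\sigma(1-|t|^2)$. Hence
\[
2F+\cB(\Sigma_F)\geq2\sigma^2/\rho+(c-C\sigma)(1-|t|^2),
\]
which is positive for a small fixed $\sigma$. By \eqref{conf}, $\overline\cR_{a,b}=2+\tau(2F+\cB(\Sigma_F))+O(\tau^2)\geq2$ for small $\tau>0$.

Suppose that, along a sequence $\tau\to0$, the poles $t_0=\pm1$ are joined by horizontal curves of $\overline g$-length at most $\pi$. Their $g$-lengths lie in $[\pi,\pi+O(\tau)]$. Parametrized with constant speed, a subsequence converges uniformly to a horizontal great semicircle. On it $t_1=t_2=t_3=0$, so $\int F=-\sigma\int t_0^2=-\sigma\pi/2$. The $\overline g$-lengths are thus at least $\pi+\tau(\sigma\pi/4+o(1))$, a contradiction.
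\end{proof}

\section{Seven-dimensional manifolds}

When $n=1$, the fields $Y_1$ and $Y_2$ vanish and the vertical gradient can no longer be cancelled. We control it by a second Bochner formula, in the spirit of Baudoin and Garofalo \cite{BG}, and move the derivatives of the torsion into a divergence. The price is a two-sided curvature bound.

\begin{theorem}\label{seven}
There is an absolute constant $\delta>0$ with the following property. Let $M$ be a seven-dimensional qc manifold whose extended Riemannian metric is complete. If $kg\leq\Rc\leq(1+\delta)kg$ on $H$ for a constant $k>0$, then $M$ is compact and its fundamental group is finite.
\end{theorem}

\begin{proof}
Compactness suffices, since the hypotheses pass to the universal cover. Rescale so that $k=12$. Then $E=\Rc-12g=4T^0+6(S-2)g$ satisfies $|E|\leq C\delta$. In this proof $c$ and $C$ are positive absolute constants.

Suppose $M$ is noncompact. Smoothing a Riemannian distance function gives a smooth proper $r$ with $|dr|\leq1$ that takes values below $-\pi/2\delta$ and above $\pi/2\delta$. On $\{|r|<\pi/2\delta\}$ put
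\[
h=-\tan\delta r,\qquad\beta=\frac{36}{12+h^2},\qquad\text{so that}\quad |dh|\leq C\delta\beta^{-1},\quad|d\beta|\leq C\delta\beta^{1/2}.
\]
Fix a smooth $f_0$ with values in $[0,1]$, equal to $0$ where $h\geq1$ and to $1$ where $h\leq-1$. Given $K\geq1$, choose regular values $r_\pm\in(-\pi/2\delta,\pi/2\delta)$ with $\{|h|\leq2K\}\subset\Omega=\{r_-<r<r_+\}$. Let $f$ solve \eqref{pde} with $\psi=s$ and $w=\sqrt{s^2+\sigma^2}-\sigma$. By Lemma \ref{PDE}, we can let $\sigma,\e\to0$ in such a way that
\[
e:=|\Delta f-hs|+|\e\dv v|\to0\quad\text{in }L^2_{\rm loc}(\Omega).
\]
Here $o(1)$ will refer to this limit, with $K$ fixed.

\emph{Step 1: decay at the ends.} Test \eqref{pde} with $\Theta\,(f-f_0)$, where $\Theta=(1+h^2)^2$. On $\{|h|\geq1\}$ we have $(f-f_0)h\geq0$, $w\geq s-\sigma$ and $|d\Theta|\leq4\delta|h|\Theta$. So for $\delta\leq\frac14$ the term $\Theta(f-f_0)hw$ dominates $(f-f_0)\nabla f\cdot\nabla\Theta$ there, up to $C_K\sigma$. Thus
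\[
\int_\Omega\Theta\,(s^2+\e|v|^2)\leq C_0\int_{\{|h|\leq1\}}s+C_K\int_\Omega(\sigma+\e|v|),
\]
with $C_0$ independent of $K,\sigma,\e$ and $C_K$ independent of $\sigma,\e$. After enlarging $C_0$,
\begin{equation}\label{decay}
\int_\Omega(1+h^2)^2s^2\leq C_0+o(1).
\end{equation}

\emph{Step 2: a pointwise inequality.} Write $\nabla v$ for the horizontal covariant derivative of $v$, and $*$ for contractions with universal parallel coefficients. By \cite[Theorem 3.1]{IV}, $R(\xi_i,X,Y,Z)$ is a universal linear expression in the horizontal derivatives of $T^0$ and $S$. Averaged over adapted frames, this expression is a contraction of $\nabla E$ with a parallel tensor. Differentiate the second identity in \eqref{ricci} and use
\[
\nabla^3f(X,\xi_i,Y)-\nabla^3f(\xi_i,X,Y)=R(\xi_i,X,Y,\nabla f)+\nabla^2f(T(\xi_i,X),Y).
\]
This gives
\[
\tfrac12\Delta|v|^2=|\nabla v|^2+v(\Delta f)+v*E*(\Sigma-J_v)+v*\nabla E*\nabla f .
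\]
Up to terms with undifferentiated $E$, the last term is a divergence. Also $v(\Delta f)+\dv(\e(\dv v)v)\geq v(hw)$ by \eqref{pde}. So there is a field $X_0=\frac12\nabla|v|^2+E*v*\nabla f+\e(\dv v)v$ with
\[
\dv X_0\geq|\nabla v|^2+v(hw)-C\delta\big(|v||\Sigma|+|v|^2+s|\nabla v|\big).
\]
Since $0\le w'\le1$, we have $|v(w)|\leq|v||\nabla_\nu v|+C\delta|v|s$. Where $s=0$, let $\nu$ be any unit horizontal vector. Put
\begin{align*}
X&=\Sigma\nabla f-\Delta f\,\nabla f+3J_v\nabla f+\tfrac{10}3hs\nabla f+\beta X_0,\\
\cN^2&=|\Sigma|^2+|v|^2+\beta|\nabla v|^2+\beta^{-1}s^2.
\end{align*}
By Lemma \ref{divS} and \eqref{divJ}, $\dv X\geq\mathcal Q-C\delta\cN^2-Ce\cN$, where
\begin{align*}
\mathcal Q&=|\Sigma|^2-(\Delta f)^2+\tfrac{10}3hs\big(\Delta f+\Sigma(\nu,\nu)\big)+12s^2+12|v|^2\\
&\qquad+\beta|\nabla v|^2+6G(\nabla f)-\beta|h||v||\nabla_\nu v|.
\end{align*}
We have $|\Sigma|^2\geq\Sigma(\nu,\nu)^2+\frac13(\Delta f-\Sigma(\nu,\nu))^2$. So the first three terms of $\mathcal Q$ are at least
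\[
\tfrac43\big(\Sigma(\nu,\nu)+hs\big)^2+\tfrac43h^2s^2-Ce\cN.
\]
Next, $|G(\nabla f)|^2\leq3s^2(|\nabla v|^2-|\nabla_\nu v|^2)$. So the last three terms are at least
\[
-27\beta^{-1}s^2-\tfrac14\beta h^2|v|^2\geq-\big(9+\tfrac34h^2\big)s^2-9|v|^2.
\]
Hence $\mathcal Q\geq3s^2+\frac7{12}h^2s^2+3|v|^2-Ce\cN$. Young's inequality also gives $\mathcal Q\geq\frac12\cN^2-C(\beta^{-1}s^2+|v|^2+e^2)$. Taking a convex combination of the two bounds, we obtain for small $\delta$
\[
\dv X\geq c\,\cN^2-Ce^2,\qquad |X|\leq C(\cN+e)\big(s+\beta^{1/2}|v|\big).
\]

\emph{Step 3: integration.} Let $\chi$ be a cutoff function of $h/K$, equal to $1$ for $|h|\leq K$ and to $0$ for $|h|\geq2K$. Then $|d\chi|\leq C\delta\beta^{-1/2}$. Integrating $\dv(\chi^4X)$ and $\dv(\chi^2J_v\nabla f)$ gives
\begin{align*}
\int_\Omega\chi^4\cN^2&\leq C\delta^2\int_\Omega\big(\beta^{-1}s^2+\chi^2|v|^2\big)+o(1),\\
\int_\Omega\chi^2|v|^2&\leq C\int_\Omega\big(\chi^4\beta|\nabla v|^2+\beta^{-1}s^2\big).
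\end{align*}
For small $\delta$ these imply $\int_\Omega\chi^4\beta^{-1}s^2\leq\frac12\int_\Omega\beta^{-1}s^2+o(1)$. By \eqref{decay},
\[
\int_\Omega\beta^{-1}s^2\leq2\int_{\Omega\cap\{|h|\geq K\}}\beta^{-1}s^2+o(1)\leq CC_0K^{-2}+o(1).
\]
All the sets $\Omega$ lie in one compact set and $\beta\le3$, so $\int_\Omega s$ can be made arbitrarily small. This contradicts Lemma \ref{chow}.
\end{proof}

We end with the cases left undecided. In dimension seven, Corollary \ref{Rct} shows that a lower bound on $\Rc+tT^0$ with $0\le t<4$ does not force compactness, and we do not know whether $t=4$ does. For $n\geq2$ the classification is not complete outside $0\le b\le b_1$: continuing the critical segment past $b_1$ would require $\gamma<0$, where $Q$ is indefinite. Finally, for $b_0<b\le b_1$ we do not know the best constant in the diameter bound.

\end{document}
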